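\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\av}{{\bf a}}
\newcommand{\bv}{{\bf b}}
\newcommand{\cv}{{\bf c}}
\newcommand{\dv}{{\bf d}}
\newcommand{\ab}{\av\bv}
\newcommand{\cd}{\cv\dv}
\newcommand{\hz}{\hat{0}}
\newcommand{\ho}{\hat{1}}
\newcommand{\Lin}{\mathcal{L}}

\begin{document}

\title{Balanced graphs and $R$-labeled posets with negative $\cd$-index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ehrenborg and Readdy conjectured that an acyclic digraph with a balanced
linear edge labeling has a non-negative $\cd$-index. We disprove this
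conjecture. Every $\cd$-polynomial becomes the $\cd$-index of such a digraph
once the coefficients of the powers of $\cv$ are made large enough. The
conjecture fails even for Eulerian posets with an $R$-labeling: the
coefficient of any monomial containing the factor $\dv^2$ can be arbitrarily
negative. The source of these posets is a labeled $3$-sphere in which every
interval has exactly one rising chain, except the whole poset, which has
none. We also determine all linear inequalities for balanced linear labelings
in degree at most three, and prove non-negativity in two restricted settings.
\end{abstract}

\maketitle

\section{Introduction}

The flag vector of an Eulerian poset is recorded without redundancy by its
$\cd$-index~\cite{BK}, and much of the theory concerns the signs of the
coefficients of this polynomial. Stanley~\cite{Stanley} proved that they are
non-negative for polytopes, and Karu~\cite{Karu} did so for all
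Gorenstein$^*$ posets. For arbitrary Eulerian posets most coefficients can be
negative, and Bayer~\cite{Bayer} determined exactly which ones.

Billera and Brenti~\cite{BB} attached a non-homogeneous $\cd$-index to each
interval in the Bruhat graph of a Coxeter group, and conjectured that it too
is non-negative. Ehrenborg and Readdy~\cite{ER} found the reason that this
polynomial exists. An edge-labeled acyclic digraph has a $\cd$-index on every
interval precisely when it is \emph{balanced}, meaning that rising and falling
paths with given length and endpoints are equally numerous. They showed that
every non-zero $\cd$-polynomial with non-negative integer coefficients
arises from a labeling by a linearly ordered set, and proposed the converse.

\begin{conjecture}[{\cite[Conjecture~8.4]{ER}}]
\label{conj}
If the edges of a bounded acyclic digraph carry a balanced labeling by a
linearly ordered set, then no coefficient of its $\cd$-index is negative.
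\end{conjecture}

They pointed out two consequences. One is the Billera--Brenti conjecture. The
other is that an Eulerian poset with an $R$-labeling would have a non-negative
$\cd$-index. The second statement is not covered by Karu's theorem, since an
$R$-labeled poset need not be Cohen--Macaulay. It is consistent with their
earlier paper~\cite{ER_R}, where certain Eulerian posets with a positive flag
$h$-vector and a negative $\cd$-coefficient were shown to have no
$R$-labeling.

We show that Conjecture~\ref{conj} and its consequence for $R$-labelings are
both false. For digraphs, the coefficients of the monomials containing a
$\dv$ turn out to be completely arbitrary.

\begin{theorem}
\label{thm_graphs}
Let $u$ be a non-zero $\cd$-polynomial with integer coefficients. Suppose that
for every $n$
\[
[\cv^n]u \;\geq\; \sum_{w} 2^{k(w)} \cdot \max(0,-[w]u),
\]
where $w$ runs over the $\cd$-monomials of degree $n$ other than $\cv^n$, and
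$k(w)$ is the number of $\dv$'s in $w$. Then $u$ is the $\cd$-index of a
bounded acyclic digraph with a balanced linear edge labeling.
\end{theorem}

These digraphs owe their negative coefficients to intervals with several
rising paths, which an $R$-labeling forbids. The case of posets therefore
needs a different construction.

\begin{theorem}
\label{thm_posets}
For every $N \geq 1$ there is an Eulerian poset of rank $5$, with an
$R$-labeling by real numbers, whose $\cd$-index is
\[
\cv^4 + N\cdot\left(3\,\dv\cv^2 + 2\,\cv\dv\cv + 6\,\cv^2\dv - 4\,\dv^2\right).
\]
More generally, for every $\cd$-monomial $w = w'\dv^2w''$ there is an Eulerian
poset with such an $R$-labeling in which $w$ has coefficient $-4N$.
\end{theorem}

Rank $5$ is the smallest possible, since Eulerian posets of lower rank have
non-negative $\cd$-indices~\cite{Bayer}. Our examples are not Bruhat graphs,
and we neither prove nor disprove the Billera--Brenti conjecture. What the
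theorems show is that non-negativity is not a consequence of balance and
linearity, even when rising chains are unique.

Section~\ref{sec_graphs} collects the definitions and the results that we
quote. Section~\ref{sec_polygons} gives the simplest counterexamples and
settles degree two. Theorem~\ref{thm_graphs} is proved in
Section~\ref{sec_linear}. In Section~\ref{sec_sphere} we construct the labeled
sphere, and in Section~\ref{sec_posets} we deduce Theorem~\ref{thm_posets}.
Section~\ref{sec_positive} contains two positive results. We close with open
questions.

\section{Labeled graphs}
\label{sec_graphs}

All digraphs are finite and acyclic, and may have multiple edges. A digraph is
\emph{bounded} if it has a single source $\hz$ and a single sink
$\ho \neq \hz$. A \emph{linear labeling} assigns a real number $\lambda(e)$ to
each edge $e$. We regard a poset as the digraph of its cover relations, and
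write $\lambda(x,y)$ for the label of the cover $x \prec y$.

Let $\av$ and $\bv$ be non-commuting variables. The \emph{descent word} of a
path $(e_1,\ldots,e_k)$ is the monomial of degree $k-1$ whose $i$th letter is
$\av$ if $\lambda(e_i) \leq \lambda(e_{i+1})$, and $\bv$ otherwise. In all of
our examples consecutive edges have different labels, so the treatment of ties
does not affect them. A path is \emph{rising} if its word contains no $\bv$,
and \emph{falling} if it contains no $\av$. For $x<y$, the $\ab$-index
$\Psi([x,y])$ is the sum of the descent words of the paths from $x$ to $y$. We
write $\Psi(G)$ for $\Psi([\hz,\ho])$. The labeling is \emph{balanced} if, for
all $x<y$ and all $k$, there are equally many rising and falling paths of
length $k$ from $x$ to $y$.

Put $\cv = \av+\bv$ and $\dv = \av\bv+\bv\av$.

\begin{theorem}[{Ehrenborg--Readdy \cite[Theorem~4.7]{ER}}]
\label{thm_ER}
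A labeling is balanced if and only if $\Psi([x,y])$ is a polynomial in $\cv$
and $\dv$ with integer coefficients for all $x<y$.
\end{theorem}

An \emph{$R$-labeling} of a graded poset is a linear labeling for which every
interval has exactly one rising maximal chain.

\begin{theorem}[{Bj\"orner--Stanley \cite[Theorem~2.7]{Bjorner}}]
\label{thm_BS}
For a graded poset with an $R$-labeling, $\Psi$ is the usual $\ab$-index, that
is, the generating function of the flag $h$-vector. An interval $[x,y]$ of
length $k$ has exactly $(-1)^k\mu(x,y)$ falling maximal chains.
\end{theorem}

In particular, a graded poset in which every interval has exactly one rising
and exactly one falling maximal chain is Eulerian, and the $\cd$-index of the
labeling is that of the poset.

We use the following rule to read off coefficients. Say that a $\dv$ in a
$\cd$-monomial is \emph{at position $i$} if the part of the monomial before it
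has degree $i-1$.

\begin{lemma}
\label{lem_switch}
Let $z = z_1\cdots z_n$ be an $\ab$-monomial and let $u$ be a
$\cd$-polynomial. Then $[z]u$ is the sum of the coefficients $[w]u$ over those
$\cd$-monomials $w$ of degree $n$ for which $z_i \neq z_{i+1}$ whenever $w$ has
a $\dv$ at position $i$.
\end{lemma}
\begin{proof}
In the expansion of $w$, each $\cv$ gives either letter and each $\dv$ gives
either pair of distinct letters. No word occurs twice.
\end{proof}

\section{Polygons}
\label{sec_polygons}

\begin{proposition}
\label{prop_polygon}
For $r \geq 1$, the face lattice of the $(r+1)$-gon has a balanced linear
labeling with $\cd$-index $r\cv^2-(r-1)\dv$.
\end{proposition}
\begin{proof}
Let the vertices be $x_0,\ldots,x_r$, and let the edge $y_i$ join $x_i$ to
$x_{i+1}$, with $x_{r+1}=x_0$. Label the maximal chains
$\hz \prec x \prec y \prec \ho$ as follows.
\[
\begin{array}{c|c|c|c}
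(x,y) & & \text{labels} & \text{word}\\ \hline
(x_i,y_i) & 1\leq i\leq r & (4i-3,\ 4i-2,\ 4i-1) & \av\av\\
(x_{i+1},y_i) & 1\leq i\leq r-1 & (4i+1,\ 4i,\ 4i-1) & \bv\bv\\
(x_0,y_r) & & (3,\ 2,\ 4r-1) & \bv\av\\
(x_0,y_0) & & (3,\ 2,\ 1) & \bv\bv\\
(x_1,y_0) & & (1,\ 2,\ 1) & \av\bv
\end{array}
\]
The first label depends only on $x$ and the last only on $y$, so this is an
edge labeling. The two chains through a given $y$ have different first
letters, and the two chains through a given $x$ have different second letters.
Hence every interval of length two is balanced. The words add up to
$r(\av\av+\bv\bv)+\av\bv+\bv\av = r\cv^2-(r-1)\dv$.
\end{proof}

The case $r=2$ is a labeling of the Boolean algebra $B_3$ with $\cd$-index
$2\cv^2-\dv$. This already refutes Conjecture~\ref{conj}. The polygons are
extremal, in the following sense.

\begin{proposition}
\label{prop_degree_two}
Let $r$ and $s$ be integers. The polynomial $r\cv^2+s\dv$ is the $\cd$-index
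of a bounded digraph with a balanced linear labeling if and only if
$r \geq 0$ and $r+s \geq 1$.
\end{proposition}
\begin{proof}
Sufficiency follows from Proposition~\ref{prop_polygon} and
Lemma~\ref{lem_closure} below, which allows us to add copies of $\dv$.

For necessity, note that $r$ counts the paths with word $\av\av$, and $r+s$
counts those with word $\av\bv$. Suppose $r+s=0$. Then every path from $\hz$
to $\ho$ has word $\av\av$ or $\bv\bv$, and $r \geq 1$. Choose such a rising
path $(e_1,e_2,e_3)$ with $\lambda(e_1)$ maximal. By balance there is a
falling path $(f_1,f_2)$ with the same endpoints as $(e_1,e_2)$. The path
$(f_1,f_2,e_3)$ must then be falling, so
\[
\lambda(f_1) > \lambda(f_2) > \lambda(e_3) \geq \lambda(e_1).
\]
By balance again, there is a rising path $(g_2,g_3)$ with the same endpoints
as $(f_2,e_3)$. The path $(f_1,g_2,g_3)$ must be rising, contrary to the
choice of $e_1$.
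\end{proof}

\section{Balanced linear edge labelings}
\label{sec_linear}

Let $\Lin$ be the set of $\cd$-indices of bounded digraphs with a balanced
linear labeling. The constructions for $u+u'$ and $u\,\dv\,u'$ in the next
lemma are those of \cite[Lemmas~8.2 and~8.3]{ER}.

\begin{lemma}
\label{lem_closure}
The set $\Lin$ contains $1$. If $u$ and $u'$ belong to $\Lin$, then so do
$u+u'$, $\cv u$, $u\cv$ and $u\,\dv\,u'$. In particular, $\Lin$ contains every
$\cd$-monomial.
\end{lemma}
\begin{proof}
A single edge has $\cd$-index $1$. Let $G$ and $G'$ have $\cd$-indices $u$ and
$u'$. Identifying their sources, and also their sinks, gives $u+u'$. Every
other interval of the new digraph is an interval of $G$ or of $G'$.

By a \emph{double edge} we mean two parallel edges, one labeled below and one
labeled above all other labels in use. Join a new source to the source of $G$
by a double edge. The new intervals have $\ab$-index $2$ or
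$\cv\,\Psi([\hz,y])$, so the result is balanced by Theorem~\ref{thm_ER}. This
gives $\cv u$, and $u\cv$ is obtained symmetrically.

Finally, join the sink of $G$ to the source of $G'$ by a double edge. A path
crossing the low edge acquires the factor $\bv\av$, and a path crossing the
high edge acquires $\av\bv$. Each new interval has $\ab$-index
$\Psi([x,\ho_G])\,\dv\,\Psi([\hz_{G'},y])$, or is of a kind just considered.
This gives $u\,\dv\,u'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_graphs}]
We claim that
\begin{equation}
\label{eq_minus}
2^{k}\cv^n - w \in \Lin
\end{equation}
for every monomial $w$ of degree $n$ with $k = k(w) \geq 1$. Write
$w = \cv^i\dv\cv^j w'$, where $w'$ is empty or begins with $\dv$, and put
$w^- = \cv^{i+j+2}w'$. By Proposition~\ref{prop_polygon} and
Lemma~\ref{lem_closure},
\[
2w^- - w = \cv^i(2\cv^2-\dv)\cv^j w' \in \Lin .
\]
This is \eqref{eq_minus} when $k=1$. For $k \geq 2$ it follows by induction,
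since
\[
2^k\cv^n - w = 2\,(2^{k-1}\cv^n - w^-) + (2w^- - w).
\]
The hypothesis of the theorem says that $u$ is a non-empty sum of monomials
and of polynomials of the form \eqref{eq_minus}. Hence $u \in \Lin$.
\end{proof}

In low degree, only the obvious linear inequalities remain.

\begin{corollary}
\label{cor_cone}
Let $n \leq 3$. A linear functional is non-negative on the homogeneous
polynomials of degree $n$ in $\Lin$ if and only if it is a non-negative
combination of coefficients of $\ab$-monomials.
\end{corollary}
\begin{proof}
By Farkas' lemma it suffices to show that the cone of homogeneous
$\cd$-polynomials with non-negative $\ab$-expansion is spanned by limits of
positive multiples of elements of $\Lin$. This is clear for $n \leq 1$. For
$n=2$ the cone is spanned by $\dv$ and $\cv^2-\dv$, and the latter is such a
limit by Proposition~\ref{prop_polygon}. For $n=3$, the $\ab$-coefficients of
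$r\cv^3+\alpha\,\dv\cv+\beta\,\cv\dv$ are $r$, $r+\alpha$, $r+\beta$ and
$r+\alpha+\beta$. They are non-negative exactly when
$r \geq \max(0,-\alpha)+\max(0,-\beta)$. So the cone is spanned by $\dv\cv$,
$\cv\dv$, $(\cv^2-\dv)\cv$ and $\cv(\cv^2-\dv)$, and Lemma~\ref{lem_closure}
applies.
\end{proof}

\section{A sphere without rising chains}
\label{sec_sphere}

We define a graded poset $S$ of rank $5$. Besides $\hz$ and $\ho$ it has $22$
elements, which we describe as cells.
\begin{itemize}
\item There are three vertices $v$, $m$, $\bar v$.
\item There are five edges. The edge $s$ joins $v$ to $\bar v$, the edges
$p$ and $q$ join $v$ to $m$, and the edges $\bar p$ and $\bar q$ join $\bar v$
to $m$.
\item There are eight $2$-cells. The triangle $T$ has sides $s,p,\bar q$, and
the triangle $\bar T$ has sides $s,\bar p,q$. The digons $D_1,D_2,D_3$ have
sides $p,q$, and the digons $\bar D_1,\bar D_2,\bar D_3$ have sides
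$\bar p,\bar q$.
\item There are six $3$-cells. For $i=1,2$ the lens $L_i$ is bounded by
$D_i,D_{i+1}$, and the lens $\bar L_i$ by $\bar D_i,\bar D_{i+1}$. The cell
$B$ is bounded by $T,\bar T,D_1,\bar D_3$, and the cell $\bar B$ by
$T,\bar T,\bar D_1,D_3$.
\end{itemize}
Geometrically, we cut the $3$-sphere into two balls along a $2$-sphere made of
two triangles and two digons, and thicken each digon into a pair of lenses.
This picture is not needed in the proofs. The map $x \mapsto \bar x$, which
fixes $\hz$, $m$, $s$ and $\ho$, is an involutive automorphism of $S$.

Every cover $x \prec \ho$ receives the label $0$. The covers between
$2$-cells and $3$-cells are labeled as follows.
\begin{equation}
\label{eq_top}
\begin{array}{ll@{\qquad}ll}
\lambda(T,\bar B)=-7, & \lambda(T,B)=7, &
\lambda(\bar T,\bar B)=-7, & \lambda(\bar T,B)=7,\\
\lambda(D_1,B)=-3, & \lambda(D_1,L_1)=1, &
\lambda(\bar D_1,\bar L_1)=-1, & \lambda(\bar D_1,\bar B)=3,\\\lambda(D_2,L_1)=-3, & \lambda(D_2,L_2)=1, &
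\lambda(\bar D_2,\bar L_2)=-1, & \lambda(\bar D_2,\bar L_1)=3,\\
\lambda(D_3,L_2)=-7, & \lambda(D_3,\bar B)=1, &
\lambda(\bar D_3,B)=-1, & \lambda(\bar D_3,\bar L_2)=7.
\end{array}
\end{equation}
The remaining labels are in the third column of Table~\ref{table}. Labels are
alternately even and odd along a maximal chain, so consecutive labels differ.
Moreover,
\begin{equation}
\label{eq_symmetry}
\lambda(\bar x,\bar y) = -\lambda(x,y) \quad\text{for every cover } x \prec y.
\end{equation}

\begin{table}[t]
\[
\begin{array}{c|c|r|l}
x & y & \lambda(x,y) & E(x,y)\\ \hline\hline
s & T & -8 & B,\ \bar B,\ \ho\\
  & \bar T & 8 & \\ \hline
p & T & -6 & B\\
  & D_1 & 2 & \\
  & D_2 & -4 & L_1,\ L_2,\ \ho\\
  & D_3 & -6 & \bar B\\ \hline
q & \bar T & -8 & B,\ \bar B,\ \ho\\
  & D_1 & -2 & L_1\\
  & D_2 & -2 & L_2\\
  & D_3 & 2 & \\ \hline
\bar p & \bar T & 6 & B\\
  & \bar D_1 & -2 & \bar B,\ \bar L_1,\ \ho\\
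  & \bar D_2 & 4 & \\
  & \bar D_3 & 6 & \bar L_2\\ \hline
\bar q & T & 8 & \\
  & \bar D_1 & 2 & \bar B\\
  & \bar D_2 & 2 & \bar L_1\\
  & \bar D_3 & -2 & B,\ \bar L_2,\ \ho\\ \hline\hline
v & s & -9 & T,\ \bar T,\ B,\ \bar B,\ \ho\\
  & p & 3 & \\
  & q & -3 & D_1,\ D_2,\ D_3,\ L_1,\ L_2\\ \hline
m & p & -5 & D_1,\ D_2,\ L_1,\ L_2,\ \ho\\
  & q & -1 & D_3\\
  & \bar p & 5 & \bar T,\ \bar D_3,\ B,\ \bar L_2\\
  & \bar q & 1 & T,\ \bar D_1,\ \bar D_2,\ \bar B,\ \bar L_1\\ \hline
\bar v & s & 9 & \\
  & \bar p & -3 & \bar T,\ \bar D_1,\ \bar D_2,\ \bar D_3,\ B,\ \bar B,\
                  \bar L_1,\ \bar L_2,\ \ho\\
  & \bar q & 3 & T\\ \hline\hline
\hz & v & -4 & p,\ q,\ D_1,\ D_2,\ D_3,\ L_1,\ L_2\\
  & m & 0 & \bar p,\ \bar q,\ T,\ \bar T,\ \bar D_1,\ \bar D_2,\ \bar D_3,\
            B,\ \bar B,\ \bar L_1,\ \bar L_2\\
  & \bar v & 4 & s
\end{array}
\]
\caption{The labels of $S$ in the lower ranks. The last column lists the top
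element of every rising chain of length at least two that begins with
$x \prec y$. A blank means that there is no such chain.}
\label{table}
\end{table}

\begin{proposition}
\label{prop_sphere}
Every interval $[x,z] \neq [\hz,\ho]$ of $S$ with $x<z$ has exactly one rising
and exactly one falling maximal chain. The interval $[\hz,\ho]$ has no rising
and no falling maximal chain.
\end{proposition}
\begin{proof}
For a cover $x \prec y$, let $E(x,y)$ be the multiset of top elements of the
rising saturated chains of length at least two that begin with $x \prec y$.
Then
\begin{equation}
\label{eq_recursion}
E(x,y) = \biguplus_{\substack{z \succ y\\ \lambda(y,z) > \lambda(x,y)}}
\big(\{z\} \uplus E(y,z)\big).
\end{equation}
If $x$ is a $2$-cell, then $E(x,y)$ is $\{\ho\}$ when $\lambda(x,y)<0$, and is
empty otherwise. By \eqref{eq_top} each $2$-cell has exactly one negative
label above it, so $[x,\ho]$ has exactly one rising chain.

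Applying \eqref{eq_recursion} to the edges, then to the vertices, and then to
$\hz$ gives the last column of Table~\ref{table}. The elements at least two
ranks above an edge or a vertex are as follows, up to the involution:
\[
\begin{array}{c|l}
s & B,\ \bar B,\ \ho\\
p,\ q & B,\ \bar B,\ L_1,\ L_2,\ \ho\\
v & T,\ \bar T,\ D_1,\ D_2,\ D_3,\ B,\ \bar B,\ L_1,\ L_2,\ \ho\\
m & \text{all eight $2$-cells, all six $3$-cells, and } \ho .
\end{array}
\]
For every edge or vertex $x$, each of these elements occurs exactly once in
the block of Table~\ref{table} belonging to $x$. The block belonging to $\hz$
contains each edge, each $2$-cell and each $3$-cell exactly once, and does not
contain $\ho$. This proves the assertions about rising chains. By
\eqref{eq_symmetry}, the involution takes the rising chains of $[x,z]$ to the
falling chains of $[\bar x,\bar z]$, which proves the rest.
\end{proof}

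\begin{corollary}
\label{cor_sphere}
The labeling of $S$ is balanced, and the sum of the descent words of its
maximal chains is
\[
\Psi(S) = 3\,\dv\cv^2 + 2\,\cv\dv\cv + 6\,\cv^2\dv - 4\,\dv^2 .
\]
\end{corollary}
\begin{proof}
The labeling is balanced by Proposition~\ref{prop_sphere}. By
Theorem~\ref{thm_ER} we may write
\[
\Psi(S) = \alpha_0\cv^4 + \alpha_1\dv\cv^2 + \alpha_2\cv\dv\cv
+ \alpha_3\cv^2\dv + \alpha_{13}\dv^2 ,
\]
and $\alpha_0=0$ because there is no rising maximal chain.

Let $I$ be a non-empty set of ranks in $\{1,2,3,4\}$. Since proper intervals
have unique rising chains, the maximal chains whose descents all lie in $I$
correspond bijectively to the chains with rank set $I$. There are $3$
vertices, $5$ edges and $6$ cells of dimension three. There are
$2\cdot 3+4\cdot 2=14$ incidences between a vertex and a $3$-cell. Together
with Lemma~\ref{lem_switch} this gives
\begin{align*}
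\alpha_1 &= [\bv\av\av\av]\Psi(S) = 3, &
\alpha_1+\alpha_2 &= [\av\bv\av\av]\Psi(S) = 5,\\
\alpha_3 &= [\av\av\av\bv]\Psi(S) = 6, &
\alpha_1+\alpha_3+\alpha_{13} &= [\bv\av\av\bv]\Psi(S) = 14-3-6 .
\end{align*}
Hence $\alpha_2=2$ and $\alpha_{13}=-4$.
\end{proof}

\begin{remark}
The labeling of $S$ is not itself an $R$-labeling. The $\cd$-index of the
poset $S$ is $\cv^4+\dv\cv^2+2\,\cv\dv\cv+4\,\cv^2\dv$, which is non-negative,
as Karu's theorem requires. The polynomial $\Psi(S)$ is obtained from it by
subtracting $(\av-\bv)^4 = (\cv^2-2\dv)^2$, which accounts for the missing
rising chain.
\end{remark}

\section{Eulerian posets}
\label{sec_posets}

In this section, call a labeled graded poset \emph{good} if consecutive labels
differ and every interval has exactly one rising and exactly one falling
maximal chain. By Theorem~\ref{thm_BS}, a good poset is Eulerian, its labeling
is an $R$-labeling, and $\Psi$ is its $\cd$-index.

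For graded posets $Q$ and $P$, Stanley's product $Q*P$ is obtained by placing
every element of $Q-\{\ho\}$ below every element of $P-\{\hz\}$;
see~\cite{Stanley}. Ehrenborg and Readdy label this product by pairs of
labels, which does not in general give a linear order. For two particular
factors we can keep the labels real.

\begin{lemma}
\label{lem_product}
If $P$ is good, then there are good posets with $\cd$-indices
$\cv\,\Psi(P)$, $(\cv^2+\dv)\,\Psi(P)$, $\Psi(P)\,\cv$ and
$\Psi(P)\,(\cv^2+\dv)$.
\end{lemma}
\begin{proof}
We use two good posets $Q$ in which every cover into $\ho$ has label $0$, and
every cover into a coatom has label $\pm 2$. The first is $B_2$, with labels
$-2$ and $2$ below its two atoms; it has $\cd$-index $\cv$. The second is the
face lattice of a triangle with vertices $x_1,x_2,x_3$ and edges
$y_i=\{x_i,x_{i+1}\}$, indices taken modulo $3$. It is labeled by
\[
\lambda(\hz,x_1)=-3,\quad \lambda(\hz,x_2)=3,\quad \lambda(\hz,x_3)=0,\quad
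\lambda(x_i,y_i)=-2,\quad \lambda(x_{i+1},y_i)=2 .
\]
The two chains through $y_1$ have words $\av\av$ and $\bv\bv$. Those through
$y_2$, and those through $y_3$, have words $\bv\av$ and $\av\bv$. So this
poset is good and has $\cd$-index $\cv^2+\dv$.

Scale the labels of $P$ into the interval $(-1,1)$. In $Q*P$, give the cover
from a coatom of $Q$ to an atom $z$ of $P$ the label $\lambda(\hz_P,z)$, and
keep all other labels. The new label compares with $\pm 2$ in the same way as
$0$ does. Therefore, for $x \in Q-\{\ho\}$ and $z \in P-\{\hz\}$,
\[
\Psi([x,z]) = \Psi([x,\ho_Q])\cdot\Psi([\hz_P,z]).
\]
It follows that $Q*P$ is good and that $\Psi(Q*P)=\Psi(Q)\Psi(P)$.

Passing to the dual poset and negating the labels preserves goodness and
reverses every descent word. This gives the two products on the other side.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_posets}]
Applying Lemma~\ref{lem_product} four times to the two-element chain gives a
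good poset of rank $5$ with $\cd$-index $\cv^4$, namely the butterfly poset.
Let $P_N$ be the union of this poset and $N$ disjoint copies of $S$, with all
the minimal elements identified and all the maximal elements identified.

Each interval of $P_N$ other than $[\hz,\ho]$ is a proper interval of one of
the pieces, and so has exactly one rising and one falling maximal chain. By
Proposition~\ref{prop_sphere}, the rising and falling maximal chains of
$[\hz,\ho]$ are those of the butterfly poset. Hence $P_N$ is good. Its
$\cd$-index is $\cv^4+N\,\Psi(S)$, and Corollary~\ref{cor_sphere} gives the
first assertion.

Now let $w=w'\dv^2w''$. Obtain $u'$ from $w'$, and $u''$ from $w''$, by
replacing each $\dv$ with $\cv^2+\dv$. By Lemma~\ref{lem_product} there is a
good poset with $\cd$-index $u'\,\Psi(P_N)\,u''$. The three factors are
homogeneous, so the coefficient of $w$ in the product is
\[
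[w']u'\cdot[\dv^2]\Psi(P_N)\cdot[w'']u'' = -4N. \qedhere
\]
\end{proof}

The poset $P_1$ has $32$ elements. Its proper part is disconnected, but the
construction above with $w=\cv\dv^2$ gives an example of rank $6$ whose proper
part is connected.

\section{Non-negativity}
\label{sec_positive}

Each of our counterexamples contains an interval of length two whose falling
path ends with a larger label than its rising path. Excluding behavior of this
kind recovers part of Conjecture~\ref{conj}. Inequalities like those in the
next definition occur in Karu's flip condition~\cite{Karu_Bruhat}, and in the
proof by Fan and He~\cite{FH} that $\dv\cv^i\dv\cv^j$ has a non-negative
coefficient for Bruhat graphs.

\begin{definition}
Fix $x<y$, a length $k$ and a real number $t$, and consider the paths of
length $k$ from $x$ to $y$. Let $\varphi^k_{x,y}(t)$ be the number of falling
paths minus the number of rising paths, counting only those whose last label
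is at most $t$. Define $\psi^k_{x,y}(t)$ in the same way, counting only those
whose first label is at least $t$. If $x=y$, put both numbers equal to $0$.
A balanced linear labeling is \emph{monotone} if all these numbers are
non-negative.
\end{definition}

\begin{proposition}
\label{prop_monotone}
For a bounded digraph with a monotone labeling, every monomial with at most
two $\dv$'s has a non-negative coefficient in the $\cd$-index.
\end{proposition}
\begin{proof}
The coefficient of $\cv^n$ counts rising paths. For a path $\pi$, let $x$ and
$y$ denote its endpoints, and let $t$ and $t'$ denote its first and last
labels.

By Lemma~\ref{lem_switch}, the coefficient of $\cv^i\dv\cv^j$ is that of
$\av^{i+1}\bv^{j+1}$ minus that of $\av^{i+j+2}$. Grouping paths by their
first $i+1$ edges shows that this difference is
$\sum_\pi \psi^{j+2}_{y,\ho}(t')$. Here $\pi$ runs over the rising paths of
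length $i+1$ that start at $\hz$.

By the same lemma, the coefficient of $\cv^i\dv\cv^j\dv\cv^k$ is the signed
sum of four $\ab$-coefficients indicated by
\[
(\bv^{i+1}-\av^{i+1})\cdot\av^{j+2}\cdot(\bv^{k+1}-\av^{k+1}).
\]
Group the paths by the subpath $\pi$ that remains when the first $i+2$ and the
last $k+2$ edges are removed. The signed sum becomes
\begin{equation}
\label{eq_two_d}
\sum_\pi \varphi^{i+2}_{\hz,x}(t)\cdot\psi^{k+2}_{y,\ho}(t'),
\end{equation}
where $\pi$ runs over all rising paths of length $j+1$. All terms in both sums
are non-negative.
\end{proof}

\begin{remark}
Formula \eqref{eq_two_d} holds for every balanced linear labeling, and it
locates the negative coefficient of $\Psi(S)$. The rising chain of $[\hz,q]$
ends with $-3$ and the falling chain ends with $-1$, and the label $-2$ of the
covers $q \prec D_1$ and $q \prec D_2$ lies between these. These two covers
and their images under the involution each contribute $-1$ to the coefficient
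of $\dv^2$.
\end{remark}

The counterexamples must also branch. The recursion in the next proof is
modeled on Stanley's shelling argument~\cite{Stanley}; compare also
\cite{Karu_Bruhat}.

\begin{proposition}
\label{prop_path}
Conjecture~\ref{conj} holds for a digraph with vertices $x_0,\ldots,x_n$ in
which every edge goes from some $x_{i-1}$ to $x_i$.
\end{proposition}
\begin{proof}
For $i \geq 1$ and real $t$, let $\Theta_i(t)$ be the sum of the descent words
of the paths from $x_0$ to $x_i$, each extended by one further edge with label
$t$. We show by induction that
\[
\Theta_i(t) = A_i(t)\,\av + B_i(t)\,\bv + C_i(t)\,\dv,
\]
where $A_i$, $B_i$, $C_i$ are non-negative $\cd$-polynomials, $A_i$ is weakly
increasing in $t$, and $B_i$ is weakly decreasing in $t$. All comparisons are
coefficientwise. For $i=1$ we take $C_1=0$, and let $A_1(t)$ and $B_1(t)$
count the labels that are at most $t$ and greater than $t$, respectively.

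Let $1 \leq i<n$, and consider the edges $e$ from $x_i$ to $x_{i+1}$. Let
$A^-$ be the sum of $A_i(\lambda(e))$ over those with $\lambda(e) \leq t$, and
let $A^+$ be the sum over the others. Define $B^\pm$ and $C^\pm$ likewise.
Then
\[
\Psi([x_0,x_{i+1}]) = (A^-+A^+)\,\av + (B^-+B^+)\,\bv + (C^-+C^+)\,\dv .
\]
This is a $\cd$-polynomial, so it is unchanged when $\av$ and $\bv$ are
exchanged. That forces $A^-+A^+=B^-+B^+$. Hence
\begin{equation}
\label{eq_path}
\Psi([x_0,x_{i+1}]) = (A^-+A^+)\,\cv + (C^-+C^+)\,\dv \geq 0 .
\end{equation}

Put $H=B^--A^-=A^+-B^+$. The function $B_i-A_i$ is weakly decreasing, and its
values at the labels $\lambda(e)$ add up to zero. So every initial partial sum
of these values is non-negative, that is, $H \geq 0$. Now
\begin{align*}
\Theta_{i+1}(t)
&= (A^-\av+B^-\bv+C^-\dv)\,\av + (A^+\av+B^+\bv+C^+\dv)\,\bv\\
&= (A^-\cv+C^-\dv)\,\av + (B^+\cv+C^+\dv)\,\bv + H\,\dv ,
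\end{align*}
which has the required form. The proposition is \eqref{eq_path} with $i=n-1$;
the case $n=1$ is trivial.
\end{proof}

\section{Concluding remarks}

By Bayer's theorem~\cite{Bayer}, the monomials whose coefficient is
non-negative for all Eulerian posets are $\cv^n$, the monomials
$\cv^i\dv\cv^j$ with $\min(i,j)\leq 1$, and the monomials
$\cv^i\dv(\cv\dv)^k\cv^j$ with $k \geq 1$. Does an $R$-labeling add anything to
this list? Theorem~\ref{thm_posets} rules out every monomial containing
$\dv^2$. By Lemma~\ref{lem_product}, examples in which $\dv\cv^j\dv$ has a
negative coefficient, one for each $j \geq 2$, would dispose of all the
remaining monomials with at least two $\dv$'s. Monomials with a single $\dv$
behave differently. For an $R$-labeling, Lemma~\ref{lem_switch} shows that
their coefficients are at least $-1$, and we do not know whether $-1$ occurs.

Corollary~\ref{cor_cone} describes the linear inequalities for balanced linear
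labelings up to degree three. It would be interesting to find them in degree
four.

Finally, one may ask whether Conjecture~\ref{conj} is true for monotone
labelings. After Proposition~\ref{prop_monotone}, the first undecided
coefficient is that of $\dv^3$.

\end{document}
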